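# Eternal Coarse-Grained Effective Hamiltonian via a Filtered Magnus Expansion for Arbitrarily Driven Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coarse-graining in time replaces a driven Hamiltonian by a slower effective one, usually at the price of an error that accumulates. General constructions whose error stays small at all times, called eternal, have so far required a static or periodic problem. Here, we remove this restriction. For any bounded $H(t)$ and any cutoff $\omega_c\ge 12.5\sup_t\|H(t)\|$, a convergent Magnus-type series yields a Hermitian effective Hamiltonian with no frequency above $\omega_c$. Its propagator differs from the exact one by at most $\pi r/(1-5.2r)$ at all times, where $r=\sup_t\|H(t)\|/\omega_c$. No periodicity, smoothness or spectral gap is needed, and the constant $\pi$ is optimal. We also determine the best achievable error for each drive, asymptotically within a factor of two, and find the sharp condition on the cutoff for few-level systems. We apply the method to adiabatic elimination in a pulsed Lambda system and to static multiband systems, where it improves the known eternal bounds and attains the optimal leading constant.

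## 1. Introduction

The control of quantum hardware involves widely separated time scales. Carrier frequencies and large detunings produce fast oscillations of small amplitude, while the useful dynamics unfolds slowly. An effective Hamiltonian $H_{\rm eff}$ should retain only the slow part. A small error in $H_{\rm eff}$, however, produces a phase error that grows with the duration of the protocol.

Macrì, Giannelli, Paladino and Falci [1] derived effective Hamiltonians by applying the Magnus expansion (ME) to a time window $\tau$. For a three-level Lambda system, they removed the ambiguities of adiabatic elimination (AE) discussed in Refs. [2,3], reached the fourth order and validated the result numerically. They left open whether coarse-graining can produce an *eternal* effective Hamiltonian, whose error does not grow with time.

Eternal bounds are known for static gapped systems [4,5] and for periodic drives (Theorem 2 of Ref. [6]). For a general drive, the bound of Ref. [6] grows linearly in time. Its higher-order extensions concern periodic Hamiltonians [7,8]. The time-dependent Bloch equation gives eternal leakage bounds when its solution stays near the identity, which has been demonstrated in examples [9]. Low-pass filtering [10], the Magnus–Taylor expansion [11] and quantum averaging theory [12] treat aperiodic drives order by order. The last of these is the closest to our approach, and it provides asymptotic approximations on finite time scales.

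Here, we show that every bounded Hamiltonian has an eternal effective Hamiltonian that is strictly band-limited, and we determine how accurate such a Hamiltonian can be. The band limit is what makes the problem nontrivial. Taking the exact logarithm of the propagator in consecutive windows also gives a bounded error, but the resulting Hamiltonian in general jumps, depends on the grid and does not decouple off-resonant states.

Three ingredients come from earlier work. The commutator recursion is that of the Floquet–Magnus expansion [13] and of Ref. [12]. The idea that nonresonant modes can be removed *exactly*, provided that all the others are kept, comes from the renormalization of analytic flows on tori [14,15]. The filter is the classical extremal kernel of Bohr, Favard, Krein and Sz.-Nagy (see Ref. [16]), which is also used in static perturbation theory [5,17]. To our knowledge, the convergence, eternal accuracy and optimality results for arbitrary drives are new.

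## 2. Methods

### 2.1. Effective Hamiltonian by a Filtered Magnus Expansion

We set $\hbar=1$ and work in a separable Hilbert space. Operator-valued functions on $\mathbb R$ are strongly measurable, integrals are strong, and derivatives hold almost everywhere. We write $\|X\|=\sup_t\|X(t)\|$, with the operator norm on the right, and $U_X(t,s)$ for the propagator of a bounded Hermitian $X(t)$.

We fix a cutoff $\omega_c>0$. A bounded continuous function is **slow** if the Fourier transforms of its matrix elements are supported in $[-\omega_c,\omega_c]$. For the given Hamiltonian $H(t)$, typically written in an interaction picture, we put

$$h=\|H\|,\qquad r=h/\omega_c .$$

We look for a slow Hamiltonian $E$ and a small Hermitian kick operator $K$ such that

$$U_H(t,s)=e^{-iK(t)}\,U_E(t,s)\,e^{iK(s)} .\tag{1}$$

Let $D=i[K,\,\cdot\,]$. Differentiation shows that Equation (1) is equivalent to $E=e^DH-\int_0^1e^{uD}\dot K\,du$. For $\|K\|<\pi$, this can be solved for $\dot K$ using $\psi(z)=z/(1-e^{-z})$:

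$$\dot K=\psi(D)H-\psi(-D)E=H-E+\mathcal N(K,E),\tag{2}$$

where

$$\mathcal N(K,E)=\tfrac12D(H+E)+\chi(D)(H-E),\qquad \chi(z)=\tfrac z2\coth\tfrac z2-1 .\tag{3}$$

Since $\|D\|\le2\|K\|$, summing the moduli of the Taylor coefficients gives

$$\|\mathcal N(K,E)\|\le\varphi(\|K\|)\,(\|H\|+\|E\|),\qquad \varphi(k)=k+1-k\cot k=k+\tfrac{k^2}{3}+\dots\tag{4}$$

All Taylor coefficients of $\varphi$ are nonnegative.

In place of a time window, we use two convolution kernels,

$$G(t)=\frac{\sin\omega_ct}{2}\int_0^\infty e^{-\omega_c|t|u}\tanh\frac{\pi u}{2}\,du,\qquad
\hat L(\omega)=\begin{cases}\dfrac{\pi\omega}{2\omega_c}\cot\dfrac{\pi\omega}{2\omega_c},&|\omega|<\omega_c,\\[2mm]0,&|\omega|\ge\omega_c,\end{cases}$$

where $\hat L(\omega)=\int L(t)e^{-i\omega t}dt$. For bounded $X$, the function $L*X$ is slow and $G*X$ is a bounded primitive of the remainder. We show in Appendix B that

$$\frac{d}{dt}(G*X)=X-L*X,\qquad \int|G|=\gamma:=\frac{\pi}{2\omega_c},\qquad \int|L|\le\lambda:=1.35 .\tag{5}$$

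The expansion starts from any splitting

$$H=B+\dot S,\qquad a:=\|S\|<\infty,\qquad m:=\|H\|+\|B\|,\tag{6}$$

with $B,S$ Hermitian and $B$ slow. For instance, $B$ may be a rotating-wave Hamiltonian and $S$ the integral of the counter-rotating terms. The **canonical splitting** $B=L*H$, $S=G*H$ always exists.

We assign order one to $H$, $H_{\rm eff}^{(1)}=B$ and $K^{(1)}=S$. For $n\ge2$, we define

$$H_{\rm eff}^{(n)}=L*R_n,\qquad K^{(n)}=G*R_n,\tag{7}$$

where $R_n$ is the part of order $n$ of $\mathcal N\big(\sum_jK^{(j)},\sum_jH_{\rm eff}^{(j)}\big)$. It involves only lower orders:

$$R_2=\tfrac i2[S,H+B],\qquad R_3=\tfrac i2[K^{(2)},H+B]+\tfrac i2[S,H^{(2)}_{\rm eff}]-\tfrac1{12}[S,[S,H-B]].$$

Both kernels are integrable, so neither small denominators nor secular terms can arise.

### 2.2. Validation at All Times

We measure accuracy by

$$\varepsilon(H,E)=\sup_{t,s\in\mathbb R}\|U_H(t,s)-U_E(t,s)\| .$$

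For a unit vector, $\operatorname{Re}\langle\psi_0|U_H^\dagger U_E|\psi_0\rangle\ge1-\varepsilon^2/2$. The fidelity $F=\min_{\psi_0}|\langle\psi_0|U_H^\dagger U_E|\psi_0\rangle|^2$ used in Ref. [1] therefore obeys $F\ge1-\varepsilon^2$ at all times. The four theorems below are proved in Appendix A.

**Theorem 1 (convergence).** *Given a splitting (6), suppose that $k\in[0,\pi)$ satisfies $\lambda\varphi(k)<1$ and*

$$a+\gamma\rho\le k,\qquad \rho:=\frac{m\,\varphi(k)}{1-\lambda\varphi(k)} .\tag{8}$$

*Then $H_{\rm eff}=\sum_nH^{(n)}_{\rm eff}$ and $K=\sum_nK^{(n)}$ converge absolutely, uniformly on $\mathbb R$. The Hamiltonian $H_{\rm eff}$ is Hermitian and slow, Equation (1) holds exactly with $E=H_{\rm eff}$, and*

$$\|K\|\le k,\qquad \|H_{\rm eff}-B\|\le\lambda\rho,\qquad \varepsilon(H,H_{\rm eff})\le2\sin\|K\| .$$

For comparison, Lemma 1 of Ref. [6] gives $\|U_H(t,s)-U_B(t,s)\|\le2a(1+m|t-s|)$. If $\gamma m<1$ and $a$ is small, Equation (8) has a solution $k=a/(1-\gamma m)+O(a^2)$. A slow correction to $B$ of size $O(am)$ thus replaces the growing factor $1+m|t-s|$ by a constant.

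**Theorem 2 (universal bound).** *Let $H(t)$ be any bounded Hamiltonian with $r\le0.08$. Then Theorem 1 applies to the canonical splitting, and*

$$\varepsilon(H,H_{\rm eff})\le\frac{\pi r}{1-5.2\,r} .\tag{9}$$

*The truncation $H^{[N]}_{\rm eff}=\sum_{n\le N}H^{(n)}_{\rm eff}$, $N\ge1$, satisfies*

$$\big\|U_H(t,s)-U_{H^{[N]}_{\rm eff}}(t,s)\big\|\le\frac{\pi r}{1-5.2\,r}+1.7\,h\,(12.5\,r)^N\,|t-s| .\tag{10}$$

For $r<0.08$, the order required for a protocol therefore grows only logarithmically with its duration.

The canonical construction has the following properties. They hold term by term in Equation (7) and pass to the uniform limit.

1. Under $H\to H+\eta\mathbb 1$, the kick is unchanged and $H_{\rm eff}\to H_{\rm eff}+\eta\mathbb 1$, because $\int G=0$ and $\int L=1$. The gauge ambiguity of AE [2] is absent at every order.
2. The construction commutes with time translations and with constant unitary transformations.
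3. If $H$ is periodic with angular frequency at least $\omega_c$, then $H_{\rm eff}$ is constant and Equation (1) is a Floquet decomposition.
4. If $\|H(t)\|\to0$ as $t\to\pm\infty$, then $\|K(t)\|\to0$. Over the whole time axis, a pulse and its slow version implement exactly the same gate.

### 2.3. Optimal Accuracy and Choice of the Cutoff

We now compare the expansion with all slow Hamiltonians, however they are obtained. Define

$$\varepsilon_*(H)=\inf\{\varepsilon(H,E):E\text{ slow}\},\qquad a_*(H)=\inf\{\|S\|:H-\dot S\text{ slow}\},$$

with $E,S$ Hermitian. Finding $a_*$ is a linear approximation problem that involves no time ordering.

**Theorem 3 (optimality).** *If $r\le1/50$, then*

$$\frac{a_*(H)}{1+12r}\le\varepsilon_*(H)\le\frac{2\,a_*(H)}{1-7r} .\tag{11}$$

*Moreover, the supremum of $\varepsilon_*(H)$ over traceless two-level Hamiltonians with $\|H\|=r\omega_c$ is at least $\pi r-200r^2$.*

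The best possible worst-case error of coarse-graining is thus $\pi r+O(r^2)$, and Equation (9) attains it.

It was argued in Ref. [1] that the coarse-graining time must be short compared with the oscillations generated by the effective Hamiltonian. For few-level systems, this condition has a sharp form. Let $w(B)$ be the supremum over $t$ of the difference between the largest and smallest eigenvalues of $B(t)$.

**Theorem 4 (sharp cutoff).** *For each finite dimension $d$ and each $q<1$, there are $c,C>0$ with the following property. If a splitting (6) satisfies $w(B)\le q\,\omega_c$ and $am\le c\,\omega_c$, then there is a slow Hamiltonian $E$ with*

$$\|E-B\|\le C\,am,\qquad \varepsilon(H,E)\le2a+C\,am/\omega_c .\tag{12}$$

*For every $q>1$, the statement is false already for $d=2$.*

Theorem 4 does not require $\omega_c$ to exceed $\|H\|$.

## 3. Application to Adiabatic Elimination

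We consider the Lambda system of Ref. [1], now with time-dependent amplitudes. In the interaction picture of $H_0=\operatorname{diag}(-\delta/2,\delta/2,\Delta)$, it reads

$$H(t)=\frac12\sum_{k=0,1}\Omega_k(t)\,e^{i\Delta_kt}\,|2\rangle\langle k|+\text{h.c.},\qquad \Delta_k=\Delta+(-1)^k\frac\delta2 .\tag{13}$$

Here $h=\Delta\sqrt x$, with $x=\sup_t(|\Omega_0|^2+|\Omega_1|^2)/(4\Delta^2)$.

### 3.1. Time Windows: A Limitation at Higher Orders

In Ref. [1], the dependence on the window is dropped for $\Delta\tau\gg1$. This cannot be continued to all orders.

For $\delta=0$ and constant amplitudes, only the bright state $|b\rangle=\sum_k\Omega_k^*|k\rangle/(2h)$ couples to $|2\rangle$. Put $\mu=\frac\Delta2\sqrt{1+4x}$. Solving the two-level problem gives

$$\Big\langle2\Big|\frac i\tau\ln U_H\Big(\frac\tau2,-\frac\tau2\Big)\Big|b\Big\rangle=\frac{h\sin\mu\tau}{\mu\tau}\,\frac{\vartheta}{\sin\vartheta},\qquad 
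\cos\vartheta=\cos\mu\tau\cos\frac{\Delta\tau}2+\frac{\Delta}{2\mu}\sin\mu\tau\sin\frac{\Delta\tau}2 .$$

Up to terms $O(\Delta\tau)$, the coefficients of $x^2$ in $\sin\mu\tau$ and in $\vartheta/\sin\vartheta$ are $-\frac12(\Delta\tau)^2\sin\frac{\Delta\tau}2$ and $\frac16(\Delta\tau)^2$, respectively. The fifth-order term is therefore

$$-\tfrac23\,\Delta\,x^{5/2}\Big[\Delta\tau\sin\tfrac{\Delta\tau}{2}+O(1)\Big],$$

which is unbounded as $\tau$ grows.

### 3.2. Filtered Expansion for Shaped Pulses

Let the amplitudes have frequencies in $[-\beta,\beta]$, and let $r\le0.08$. Suppose that an even integer $N\ge2$ satisfies

$$(N-1)\beta<\Delta-|\delta|/2-\omega_c .\tag{14}$$

Conjugation by $\operatorname{diag}(1,1,-1)$ reverses the sign of $H$. Hence even orders are block diagonal, while odd orders only connect $|2\rangle$ with the lower doublet.

By induction, each term of order $n$ has the form $e^{iH_0t}X(t)e^{-iH_0t}$, where $X$ has frequencies in $[-n\beta,n\beta]$. Indeed, products add bandwidths and convolutions do not enlarge them. For odd $n<N$, all frequencies then exceed $\omega_c$ in modulus, and $H^{(n)}_{\rm eff}=0$.

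It follows that $H^{[N]}_{\rm eff}$ decouples $|2\rangle$ exactly and obeys Equation (10). For constant amplitudes, $N$ is arbitrary, so the full $H_{\rm eff}$ is both block diagonal and eternal, also for $\delta\neq0$. For $\beta>0$ and $r<0.08$, the decoupled description holds for times exponentially long in $1/\beta$. Such time scales are familiar from superadiabatic theory [18], and Equation (10) supplies explicit constants.

At lowest order, $B=0$ and

$$S=-\frac i2\sum_kA_ke^{i\Delta_kt}|2\rangle\langle k|+\text{h.c.},\qquad A_k=\sum_{l\ge0}\frac{(i\partial_t)^l\,\Omega_k}{\Delta_k^{l+1}} .$$

The series converges by Bernstein's inequality (Appendix A.2), since $\beta<\Delta_k$. For $j,k\in\{0,1\}$, we obtain

$$\langle j|H^{(2)}_{\rm eff}|k\rangle=-\frac18\,L*\Big[(A_j^*\Omega_k+\Omega_j^*A_k)\,e^{i(\Delta_k-\Delta_j)t}\Big],\tag{15}$$

and the shift of $|2\rangle$ makes the trace vanish.

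For constant amplitudes, Equation (15) gives the Stark shifts $-|\Omega_k|^2/(4\Delta_k)$ and the Raman coupling

$$\tilde\Omega=-\frac{\Omega_0\Omega_1^*}{2}\,\frac{\Delta}{\Delta^2-\delta^2/4}\,\hat L(\delta).$$

This recovers the second-order result of Ref. [1] for $|\delta|\ll\omega_c$. The factor $\hat L(\delta)$ causes no drift in the full expansion, because the remaining part of the coupling is carried by $K^{(2)}$.

If also $\delta=0$, the series can be summed. The effective Hamiltonian is constant, traceless, block diagonal and supported on $|b\rangle,|2\rangle$. By Equation (1), $H_0+H_{\rm eff}$ has the exact spectrum, so

$$H_{\rm eff}=\Big(\mu-\frac\Delta2\Big)\big(|2\rangle\langle2|-|b\rangle\langle b|\big),\qquad \mu-\frac\Delta2=\Delta\,(x-x^2+2x^3-\dots).$$

The first two terms reproduce the second- and fourth-order shifts and couplings of Ref. [1]. The third-order term that was discarded there vanishes here.

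Finally, for $\beta,|\delta|\ll\Delta$, we have $a=O(\sqrt x)$ and $am=O(x\Delta)$. Theorem 4 then allows the cutoff to be lowered to a large fixed multiple of the Stark scale $x\Delta$, with eternal error $O(\sqrt x+x\Delta/\omega_c)$.

### 3.3. Static Systems with Many Bands

Let $H_0$ be self-adjoint and possibly unbounded. Suppose that its spectrum is divided into any number of bands, at mutual distance at least $\omega_c$. Let $V$ be bounded and Hermitian, with $r=\|V\|/\omega_c\le0.08$.

**Corollary.** *There is a bounded Hermitian $V_{\rm eff}$ that commutes with every band projection and satisfies*

$$\sup_t\big\|e^{-i(H_0+V)t}-e^{-i(H_0+V_{\rm eff})t}\big\|\le\frac{\pi r}{1-5.2\,r} .\tag{16}$$

*For some $H_0$ and $V$, every block-diagonal approximation has error at least $\sin\pi r$.*

*Proof.* Apply Theorem 2 to $H(t)=\alpha_t(V):=e^{iH_0t}Ve^{-iH_0t}$. Products and convolutions preserve this form. Hence $H_{\rm eff}(t)=\alpha_t(V_{\rm eff})$, where $V_{\rm eff}=\int L(s)\alpha_{-s}(X)\,ds$ for some bounded $X$, and Equation (16) follows.

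If $X$ has rank one, the spectral theorem expresses a matrix element of this integral between different bands as an integral of $\hat L(e-e')$ over energies with $|e-e'|\ge\omega_c$. It therefore vanishes. A general $X$ is a bounded strong limit of finite-rank operators, so dominated convergence gives the same conclusion.

For the lower bound, take $H_0=-i\omega_c\partial_\theta$ on the circle, with each level as a band, and $V=r\omega_c\operatorname{sgn}\sin\theta$. Then $U=U_H(\pi/\omega_c,0)$ is multiplication by $e^{-irf(\theta)}$, where $f(\theta)=\int_\theta^{\theta+\pi}\operatorname{sgn}\sin u\,du$. We have $f(\theta+\pi)=-f(\theta)$ and $\max|f|=\pi$. The translation $J=e^{i\pi H_0/\omega_c}$ commutes with every block-diagonal $M$, so

$$2\|U-M\|\ge\|JUJ^\dagger-U\|=2\sin\pi r .\qquad\square$$

For bounded $H_0$ with finitely many bands, Szabó et al. [5] obtained a Hermitian generator with error $4\pi r+O(r^2)$ for $r<(\sqrt2-1)/(2\pi)\approx0.066$. They also obtained a non-Hermitian one with error $(1-4\pi r)^{-1/2}-1\ge2\pi r$ for $r<1/(4\pi)$. Equation (16) is smaller than both bounds throughout their ranges.

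A recent convergence criterion for the multiblock Schrieffer–Wolff series [19] requires the Hilbert–Schmidt norm of $V$ to be below about $0.107$ times the gap, whereas ours involves only the operator norm. Our optimality statement concerns general band structures. For two bands on opposite sides of a single gap, smaller constants follow from Ref. [20].

## 4. Discussion and Conclusions

The question raised in Ref. [1] has a positive answer for every bounded drive. Replacing the time window by an integrable band-limited filter makes the expansion converge uniformly on the whole time axis. All frequencies above the cutoff are absorbed into a small change of frame, and the remaining error is optimal to leading order in the worst case. Floquet reduction, AE and multiband decoupling are special cases.

The results have some limits. Eternal accuracy belongs to the summed series, while truncations obey Equation (10). The filter is not causal, so the drive must be known in advance, as it is in open-loop control. The operator-norm hypothesis excludes extensive many-body drives in the thermodynamic limit. We do not claim that the threshold $0.08$ or the $O(r^2)$ terms are optimal, and Theorem 4 leaves the case $q=1$ open.

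## Appendix A. More on the Filtered ME

### A.1. Convergence

*Proof of Theorem 1.* Put $P_N=\sum_{n=2}^N\|R_n\|$, with $P_1=0$. Expand Equation (3) multilinearly and bound each commutator by twice the product of the norms. Since $R_n$ contains only terms of lower order, Equation (5) gives

$$P_N\le\varphi(a+\gamma P_{N-1})\,(m+\lambda P_{N-1}).$$

If $P_{N-1}\le\rho$, Equation (8) bounds the right side by $\varphi(k)(m+\lambda\rho)=\rho$. Thus $\sum_n\|R_n\|\le\rho$.

With $R=\sum_nR_n$, we have $K=S+G*R$ and $H_{\rm eff}=B+L*R$. This proves slowness and the two norm bounds. Every term is Hermitian, because $D$ preserves Hermiticity and the kernels are real.

Absolute convergence permits resummation, so $R=\mathcal N(K,H_{\rm eff})$. Then

$$\dot K=H-B+R-L*R=H-H_{\rm eff}+\mathcal N(K,H_{\rm eff}),$$

which is Equation (2) and implies Equation (1).

Let $\kappa=\|K\|$, and note that $\kappa\le\varphi(k)<1/\lambda<\pi/2$. For $|y|\le\kappa$, we have $|e^{-iy}-\cos\kappa|\le\sin\kappa$. Writing $U=U_{H_{\rm eff}}(t,s)$, we find

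$$\|U_H(t,s)-U\|=\big\|(e^{-iK(t)}-\cos\kappa)\,U-U\,(e^{-iK(s)}-\cos\kappa)\big\|\le2\sin\kappa .\qquad\square$$

*Proof of Theorem 2.* The canonical splitting has $a\le\pi r/2$ and $m\le(1+\lambda)h$. Equation (8) therefore follows from

$$\frac{\pi r}{2}\,\frac{1+\varphi(k)}{1-\lambda\varphi(k)}\le k .$$

Since $\varphi(0.28)<0.3063$, the left side is at most $3.499r$ for $k\le0.28$. We may thus take $k=3.5r$. Convexity gives $\varphi(k)\le1.094k$, so $\lambda\varphi(k)\le5.2r$.

Put $Z=H+R$. Then $K=G*Z$, $H_{\rm eff}=L*Z$ and

$$Z=\psi(D)H+[1-\psi(-D)]H_{\rm eff}.$$

In the factorization $\psi(D)=e^{D/2}\,(D/2)/\sinh(D/2)$, the first factor is an isometry. The series of the second is bounded by $\kappa/\sin\kappa$. Hence

$$\|Z\|\le\frac{\kappa}{\sin\kappa}\,h+\lambda\varphi(\kappa)\|Z\| .$$

Together with $\kappa\le\gamma\|Z\|$, this gives $2\sin\kappa\le\pi r/[1-\lambda\varphi(\kappa)]$ and proves Equation (9).

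For the truncation, apply the bound $\sum_n\|R_n\|\le\rho$ to $zH$, with $z=0.08/r\ge1$ and $k=0.28$. By homogeneity, $\sum_nz^n\|R_n\|\le1.23\,zh$. Therefore,

$$\|H_{\rm eff}-H^{[N]}_{\rm eff}\|\le\lambda\sum_{n>N}\|R_n\|\le1.7\,h\,z^{-N}.$$

Duhamel's formula gives Equation (10). $\square$

### A.2. Auxiliary Facts

**(i)** *If $X$ is slow and $X=Y+\dot W$ with $Y,W$ bounded, then $\|X\|\le\frac65(\|Y\|+\omega_c\|W\|)$.*

Bernstein's inequality [21] states that a bounded function $f$ with frequencies in $[-\omega,\omega]$ obeys $\sup|\dot f|\le\omega\sup|f|$. Applied to matrix elements, it gives $\|\ddot X\|\le\omega_c^2\|X\|$. The mean of $X$ over $[t-1/\omega_c,t+1/\omega_c]$ thus differs from $X(t)$ by at most $\|X\|/6$. The norm of this mean is at most $\|Y\|+\omega_c\|W\|$.

**(ii)** *If $X$ is slow and $p$ is a bounded periodic scalar function with zero mean and angular frequency $\nu>\omega_c$, then the long-time average of $pX$ vanishes.*

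Choose an even Schwartz function $\zeta$ whose transform equals one near $[-\omega_c,\omega_c]$ and is supported in $(-\nu,\nu)$. Then $\zeta*X=X$ and $\zeta*p=0$. With $p_T=p\,\mathbf 1_{[0,T]}$, we have $\int_0^TpX=\int(\zeta*p_T)X$. Using $\zeta*p_T=-\zeta*(p-p_T)$ inside $[0,T]$, we find $\int|\zeta*p_T|\le2\|p\|\int|t\zeta(t)|\,dt$, uniformly in $T$.

**(iii)** *If $\varepsilon=\varepsilon(H,E)<1$, then Equations (1) and (2) hold with a kick satisfying $\|K\|\le2\arcsin(\varepsilon/2)$.*

It suffices to take $K(t)=i\ln[U_H(t,0)U_E(t,0)^\dagger]$, defined by the power series of the logarithm.

### A.3. Optimality

*Proof of Theorem 3.* For the upper bound, note that $a_*\le\|G*H\|\le\pi r/2$. It is enough to consider splittings with $a\le\pi r/2$. Fact (i) gives $\|B\|\le3.1h$, so $\gamma m\le6.45r$.

Take $k=a/(1-7r)\le0.037$. Then $\varphi(k)/[1-\lambda\varphi(k)]\le1.07k$, and hence $a+\gamma\rho\le a+7rk=k$. Theorem 1 gives $\varepsilon_*\le2a/(1-7r)$, and we take the infimum over splittings.

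For the lower bound, Equation (9) allows us to consider only slow $E$ with $\varepsilon=\varepsilon(H,E)\le3.6r$. Fact (iii) provides a kick with

$$\kappa:=\|K\|\le\varepsilon(1+0.02r)\le3.61r,\qquad \varphi(\kappa)\le1.025\kappa\le0.075 .$$

Put $R=\mathcal N(K,E)$, so that $E=H+R-\dot K$. Fact (i) and Equation (4) give

$$\|E\|\le\tfrac65\big[h+0.075(h+\|E\|)+3.61h\big],\qquad\text{so}\qquad\|E\|\le6.2h .$$

For $S=K-G*R$, the function $H-\dot S=E-L*R$ is slow. Therefore,

$$a_*\le\kappa+7.2\,\gamma h\,\varphi(\kappa)\le\kappa(1+11.6r)\le\varepsilon(1+12r),$$

which proves Equation (11).

Finally, let $H=h\,p(t)\,\sigma_z$ with $p=\operatorname{sgn}\sin\nu t$ and $\nu>\omega_c$. Take $E$ as above. Every bounded Hamiltonian $X$ obeys

$$\Big\|U_X(t,s)-\mathbb 1+i\int_s^tX\Big\|\le\tfrac12\|X\|^2(t-s)^2 .$$

On each interval $I_j=[j\pi/\nu,(j+1)\pi/\nu]$, this implies

$$\Big\|\int_{I_j}(H-E)\Big\|\le\varepsilon+\frac{\pi^2}{2\nu^2}\big(h^2+\|E\|^2\big)\le\varepsilon+200r^2 .$$

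Multiply the integrals by $(-1)^j$ and average over $j\ge0$. The contribution of $E$ vanishes by fact (ii), and that of $H$ is $(\pi h/\nu)\sigma_z$. Thus $\varepsilon_*(H)\ge\pi h/\nu-200r^2$. Letting $\nu\downarrow\omega_c$ completes the proof. $\square$

### A.4. The Condition on the Cutoff

*Proof of Theorem 4.* We use units with $\omega_c=1$.

*Removal of the fast term.* In the frame $e^{-iS}$, with $D_S=i[S,\,\cdot\,]$, the Hamiltonian becomes

$$H_1=\int_0^1\big[(e^{D_S}-e^{uD_S})H+e^{uD_S}B\big]du=:B+P .$$

Since $\|e^{uD_S}-e^{u'D_S}\|\le2a|u-u'|$, we have $\|P\|\le am$. Also, $\varepsilon(H,H_1)\le2a$.

We seek $K=G*Z$ and $E=B+L*Z$ with $Z$ bounded and Hermitian. By Equation (5), Equation (2) for $H_1$ becomes

$$(1-\mathcal T)Z=P+\mathcal Q(Z),\tag{17}$$

where

$$\mathcal TZ=i[G*Z,B],\qquad \mathcal Q(Z)=\tfrac12D(P+L*Z)+\chi(D)(P-L*Z).$$

*Inversion of $1-\mathcal T$.* We transfer an $L^2$ estimate to the uniform norm by a slowly varying weight, a device familiar from Wiener-type lemmas [22]. Let

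$$v(t)=(1+\eta|t-t_0|)^{-3/4},\qquad \|X\|_v^2=\int v(t)^2\,\|X(t)\|_{\rm HS}^2\,dt,$$

where HS denotes the Hilbert–Schmidt norm. We have $\|[X,B(t)]\|_{\rm HS}\le q\|X\|_{\rm HS}$ and $|v(t)/v(s)-1|\le(\eta|t-s|)^{3/4}$. Appendix B shows that $|\hat G|\le1$ and $|G(t)|\le\min\{1/2,\pi/(4t^2)\}$.

Write $v\,(G*X)=G*(vX)+[v\,(G*X)-G*(vX)]$. Plancherel's theorem for the first term and Young's inequality for the second give

$$\|\mathcal TX\|_v\le q'\|X\|_v,\qquad q'=q\Big(1+\eta^{3/4}\int|t|^{3/4}|G(t)|\,dt\Big).$$

Fix $\eta>0$, depending only on $q$, such that $q'<1$. By the Cauchy–Schwarz inequality,

$$\|(\mathcal T^{n+1}X)(t_0)\|\le\big\|(1+\eta|t|)^{3/4}G\big\|_{L^2}\,\|\mathcal T^nX\|_v\le\big\|(1+\eta|t|)^{3/4}G\big\|_{L^2}\,\|v\|_{L^2}\sqrt d\;q'^{\,n}\|X\| .$$

Both $L^2$ norms are finite and independent of $t_0$. The Neumann series therefore converges in the uniform norm, and $\|(1-\mathcal T)^{-1}\|\le C_0(d,q)$.

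*Solution of Equation (17).* We have $\mathcal Q(0)=0$. On a ball $\|Z\|\le\varrho\le1/2$, the Lipschitz constant of $\mathcal Q$ is at most $C_1(\varrho+\|P\|)$, with $C_1$ absolute. Take $\varrho=2C_0\,am$. If $am\le c(d,q)$, the map $Z\mapsto(1-\mathcal T)^{-1}[P+\mathcal Q(Z)]$ has Lipschitz constant at most $1/2$ and preserves the ball. Its fixed point satisfies $\|E-B\|\le\lambda\varrho$ and $\varepsilon(H_1,E)\le2\|K\|\le\pi\varrho$. This proves Equation (12).

*Failure for $q>1$.* Take

$$B=\tfrac q2\sigma_z,\qquad H=B+gY,\qquad Y=\sigma_x\cos qt+\sigma_y\sin qt .$$

Here $w(B)=q$, $a=g/q$ and $m\le q+g$. As $g\downarrow0$, Equation (12) would give a slow $M=E-B$ with $\|M\|=O(g)$. Fact (iii) would give a kick with $\|K\|=O(g)$. Equation (2) then reads

$$\dot K-i[K,B]+M=gY+O(g^2),$$

uniformly in time. Since $\dot Y=i[Y,B]$, multiplying by $Y$ and taking the trace yields

$$\frac{d}{dt}\operatorname{tr}(YK)+\operatorname{tr}(YM)=2g+O(g^2).$$

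The first term averages to zero because $K$ is bounded, and the second does so by fact (ii). Hence $2g=O(g^2)$, a contradiction. $\square$

## Appendix B. Integrals

By scaling, we may set $\omega_c=1$. The inequality $\tanh y\le\min\{1,y\}$ gives $|G(t)|\le\min\{1/2,\pi/(4t^2)\}$. From

$$\int_0^\infty e^{-tu}|\sin t|\,dt=\frac{\coth(\pi u/2)}{1+u^2},$$

we obtain $\int|G|=\int_0^\infty du/(1+u^2)=\pi/2$.

The kernel $G$ is odd. For $\omega>0$,

$$i\hat G(\omega)=\frac12\int_0^\infty\tanh\frac{\pi u}2\Big[\frac{u}{u^2+(1-\omega)^2}-\frac{u}{u^2+(1+\omega)^2}\Big]du .$$

We insert $\tanh\frac{\pi u}{2}=\frac{4u}{\pi}\sum_{n}(u^2+n^2)^{-1}$, where $n$ runs over the positive odd integers, and use

$$\int_0^\infty\frac{u^2\,du}{(u^2+n^2)(u^2+b^2)}=\frac{\pi}{2(n+|b|)} .$$

The result is

$$i\hat G(\omega)=\sum_{n}\Big[\frac1{n+|1-\omega|}-\frac1{n+1+\omega}\Big].$$

For $\omega\ge1$, the sum telescopes to $1/\omega$. For $0<\omega<1$, it equals $1/\omega-\frac\pi2\cot\frac{\pi\omega}2$ and increases term by term from $0$ to $1$. Thus $|\hat G|\le1$ and $1-i\omega\hat G=\hat L$, which is the first identity in Equation (5).

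To bound $\int|L|$, apply the Cauchy–Schwarz inequality with the weight $b^2+t^2$, use Plancherel's theorem and optimize over $b$. This gives the Carlson–Beurling inequality

$$\Big(\int|L|\Big)^2\le\|\hat L\|_{L^2}\,\|\hat L'\|_{L^2}.$$

The right side is invariant under dilations, so we may evaluate it for $f(y)=y\cot y$ on $[-\pi/2,\pi/2]$. We use the standard integrals $\int_0^{\pi/2}f=\frac\pi2\ln2$ and $\int_0^{\pi/2}y^2\csc^2y\,dy=\pi\ln2$, together with the identity

$$f'^2=\frac43f+\frac{d}{dy}\Big[\frac23y\cot^2y-\frac{y+\cot y}{3}-y^2\Big(\cot y+\frac{\cot^3y}{3}\Big)\Big].$$

They yield

$$\int_0^{\pi/2}f^2=\pi\ln2-\frac{\pi^3}{24}<0.886,\qquad \int_0^{\pi/2}f'^2=\frac\pi6(4\ln2-1)<0.929 .$$

Therefore $(\int|L|)^4<4\cdot0.886\cdot0.929<3.30<1.35^4$, which completes the proof of Equation (5).
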